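\documentclass[reqno,11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Kodaira embedding for foliations]{A Kodaira embedding theorem for foliations and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C12; 32Q40; 53D20}
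\keywords{transversely K\"ahler foliations, toric quasifolds, Kodaira embedding.}

\begin{abstract}
We prove a Kodaira embedding theorem for foliations, in which toric quasifolds take the place of projective spaces. The leaf space of a transversely K\"ahler Killing foliation embeds in a toric quasifold if and only if it has an integral K\"ahler class and all its divisible classes are of type $(1,1)$. The embedding can be chosen with algebraic image. The second condition is vacuous for manifolds, but it cannot be omitted for foliations. As an application, we show that every transversely K\"ahler foliation of a closed manifold that has a holomorphic Hamiltonian torus action with finitely many fixed leaves, or positive transverse Ricci curvature, is algebraic: its leaf space is the quotient of a quasi-affine orbifold by a linear Lie group. No Killing or tautness assumption is needed for this.
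\end{abstract}

\maketitle

\section{Introduction}

El Kacimi-Alaoui \cite{EK90} showed that the basic cohomology of a taut transversely K\"ahler foliation behaves like the cohomology of a compact K\"ahler manifold. The best understood examples come from the toric quasifolds of Prato \cite{Pr01}. Battaglia--Prato \cite{BP01} described these spaces as quotients of Zariski open subsets of $\CC^d$ by non-closed subgroups of $(\CC^*)^d$, and Battaglia--Zaffran \cite{BZ15} realized them as leaf spaces. Lin--Yang \cite{LY19} determined their basic Hodge numbers by means of a foliated Carrell--Lieberman theorem. That argument applies to all taut transversely K\"ahler foliations with a holomorphic Hamiltonian torus action and finitely many fixed leaves, and it leaves open what these more general leaf spaces are.

For a manifold the answer is classical. The Carrell--Lieberman theorem gives $h^{2,0}=0$, and then the manifold is projective by Kodaira's theorem \cite{Ko54}. For foliations, results of this kind are available in three situations. Baily's theorem \cite{Ba57} covers compact leaves. The embedding theorem of Ornea--Verbitsky \cite{OV07} covers Sasakian Reeb flows. Ishida \cite{Is15,Is18} treated the canonical foliations of complex manifolds with maximal torus actions. For a general Killing foliation, Lin--Miyamoto \cite{LM23} proved that the leaf space is a quasifold, which is a statement about its local structure.

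In this paper we give a global criterion. A leaf space usually has too few meromorphic functions to embed in a projective space, so we use toric quasifolds as targets. A leaf space can also carry a principal $\R$-bundle whose curvature class is not zero. We call such classes \emph{divisible}. Our main result (Theorem \ref{kodaira}) says that a transversely K\"ahler Killing foliation embeds in a toric quasifold if and only if it has an integral K\"ahler class and every divisible class is of type $(1,1)$. In that case the leaf space is the quotient of the stable locus of a normal affine variety, with an orbifold structure, by a Lie subgroup of an algebraic torus. Toric quasifolds arise when the variety is a vector space, and Sasakian cones when the subgroup is one dimensional. Both conditions hold on a simply connected manifold with basic Hodge number $h^{2,0}=0$. On the other hand, a flow on a simply connected $7$-manifold shows that Kodaira's condition alone is not sufficient (Proposition \ref{example}).

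We then pass to foliations that need not be Killing. If there is a holomorphic Hamiltonian symmetry with an isolated minimal leaf, or if the transverse Ricci curvature is positive, we prove that the leaf space is the quotient of a quasi-affine orbifold by a Lie subgroup of $\mathrm{GL}_d(\CC)$ (Theorem \ref{hamiltonian}). In particular, all the K\"ahler foliations with finitely many fixed leaves considered in \cite{LY19} are algebraic, and their tautness is automatic. Our results concern the K\"ahler case only. They do not decide whether isolated fixed leaves force the hard Lefschetz property in the symplectic case.

The proofs start from the orbifold models of Haefliger--Salem \cite{HS90}. The idea of replacing a dense subgroup by a nearby closed one goes back to Ghys \cite{Gh84} and \cite{HS90}; see also Caramello--T\"oben \cite{CT19}. Our two conditions produce on the model a CR structure of the type studied by Apostolov--Calderbank--Gauduchon--Legendre \cite{ACGL}. Equivariant embeddings of CR manifolds with transversal group actions were obtained in \cite{FHH,FH}. Here we must also control the weights of the embedding along the non-closed subgroup, since this is what identifies the image with a stable locus.

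The paper has the following structure. Section \ref{sec2} introduces transverse bundles and maps to toric quasifolds. Section \ref{sec3} translates the two conditions to an orbifold model. Section \ref{sec4} proves the embedding theorem. Section \ref{sec5} treats Hamiltonian actions and positive Ricci curvature. Section \ref{sec6} derives consequences for subvarieties and Betti numbers, and constructs the example.

\section{Transverse bundles and toric quasifolds}\label{sec2}

All foliated manifolds and orbifolds are connected, and orbifolds are effective. We write $|O|$ for the underlying space of an orbifold $O$. A real $(1,1)$-form $\beta$ is positive if $\beta(X,JX)>0$ for $X\neq0$. We refer to \cite{Mo88} for Riemannian foliations. Such a foliation is \emph{Killing} if its Molino sheaf is constant, which is always so on a simply connected manifold.

Let $\F$ be a transversely K\"ahler foliation of complex codimension $n$ on $M$. Let $\mathcal{G}$ be the \'etale groupoid of germs of holonomy maps of a complete transversal $\Sigma$. By the \emph{leaf space} $M/\F$ we mean $\mathcal{G}$ up to holomorphic equivalence. Basic forms are the same as $\mathcal{G}$-invariant forms on $\Sigma$. We write $H^*(M,\F)$ for the real basic cohomology.

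\begin{defn}
Let $A$ be a connected abelian Lie group. A \emph{transverse $A$-bundle} is a principal $A$-bundle over $\Sigma$ together with a lift of the action of $\mathcal{G}$. Connections are required to be $\mathcal{G}$-invariant, so that their curvatures are basic. A class in $H^2(M,\F)$ is \emph{integral} if it is the curvature class of a connection on a transverse $\R/2\pi\mathbb{Z}$-bundle. It is \emph{divisible} if it is the curvature class of a connection on a transverse $\R$-bundle.
\end{defn}

The divisible classes form a subspace $K(\F)\subset H^2(M,\F)$, all of whose elements are integral. It is zero for the foliation of a manifold by points. A class is said to be of type $(1,1)$ if it has a basic representative of that type.

\begin{defn}\label{hodge}
We say that $\F$ is a \emph{Hodge foliation} if the following two conditions hold.
\begin{itemize}
\item[(\textbf{H1})] Some integral class contains a positive basic $(1,1)$-form.
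\item[(\textbf{H2})] Every class in $K(\F)$ is of type $(1,1)$.
\end{itemize}
\end{defn}

We next describe the targets. Let $\fn$ be a $k$-dimensional subspace of the Lie algebra of $T^d$, with coordinate functions $w_1,\dots,w_d\in\fn^*$, and assume that the $w_j$ lie in an open half-space. Put $N=\exp\fn$ and $N_\CC=\exp(\fn\otimes\CC)$, each with its own Lie group topology. For $\eta\in\fn$, the element $\exp(i\eta)$ multiplies $z_j$ by $e^{-w_j(\eta)}$. Given $\lambda\in\fn^*$, define the \emph{stable set} and its level set by
\[
U=\bigl\{z\in\CC^d \mid \lambda\in\operatorname{int}\operatorname{cone}(w_j\mid z_j\neq0)\bigr\},\qquad
Z=\Bigl\{z\in U\Bigm| \tfrac12\sum_j|z_j|^2w_j=\lambda\Bigr\}.
\]
The set $U$ is Zariski open. We recall a standard fact.

\begin{lem}\label{polar}
The map $Z\times\fn\to U$, $(z,\eta)\mapsto\exp(i\eta)z$, is a diffeomorphism.
\end{lem}

\begin{proof}
For $z\in U$ consider the function $\eta\mapsto\frac14\sum|z_j|^2e^{-2w_j(\eta)}+\lambda(\eta)$. Its Hessian is positive definite. It tends to $+\infty$ along every ray $\R_+\eta$, because either $w_j(\eta)<0$ for some $j$ with $z_j\ne0$, or else $\lambda(\eta)>0$. So it has a unique critical point, which depends smoothly on $z$. Its critical points are the $\eta$ with $\exp(i\eta)z\in Z$.
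\end{proof}

Suppose that $\lambda$ is \emph{generic}, that is, not in the span of fewer than $k$ of the $w_j$. Then $Z$ is compact, and $Z/N=U/N_\CC$ is a \emph{toric quasifold}. As in \cite{BZ15}, we allow coordinates that vanish nowhere on $U$. Let $\theta_Z$ be the $\fn$-valued connection form on $Z$ with kernel $TZ\cap J(TZ)$. Since this kernel is a CR structure, $d\theta_Z$ is of type $(1,1)$. The class of the reduced K\"ahler form is $[\langle\lambda,d\theta_Z\rangle]$.

\begin{defn}\label{embedding}
A \emph{holomorphic map} $M/\F\to U/N_\CC$ consists of a holomorphic transverse $N_\CC$-bundle and a $\mathcal{G}$-invariant, $N_\CC$-equivariant holomorphic map $f$ from its total space to $U$. By Lemma \ref{polar}, $f^{-1}(Z)$ is a transverse $N$-bundle with connection $f^*\theta_Z$. The map is an \emph{embedding} if it sends distinct leaves to distinct orbits, and if the pulled back K\"ahler class $[\langle\lambda,f^*d\theta_Z\rangle]$ contains a positive basic $(1,1)$-form.
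\end{defn}

The last requirement is automatic for a transverse immersion. We cannot insist on an immersion, since the holonomy groups of a toric quasifold are abelian and those of $\F$ need not be. The same is true of Baily's theorem, which embeds the underlying space of an orbifold.

\section{Orbifold models of Hodge foliations}\label{sec3}

We use the following structure theorem.

\begin{thm}[Haefliger--Salem {\cite[Section 3]{HS90}}; see also {\cite[Section 3]{CT19}}]\label{HS}
Let $\F$ be either a Killing foliation of a closed manifold, or a complete Riemannian foliation of a simply connected manifold whose space of leaf closures is compact. Then there are a compact orbifold $O$, a torus $T_0$ acting effectively on $O$, and a dense Lie subgroup $H\cong\R^r$ of $T_0$ acting locally freely, such that the holonomy pseudogroup of $\F$ is equivalent to that of the foliation of $O$ by $H$-orbits.
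\end{thm}

Fix such a model for a transversely K\"ahler foliation, and let $\fh=\operatorname{Lie}(H)$. The torus $T_0$ acts freely on a dense open set, so the holonomy groupoid of the $H$-orbits is equivalent to the action groupoid. Thus transverse bundles with connection correspond to $H$-equivariant principal orbibundles over $O$ with $H$-basic connection. By density, basic forms and the transverse complex structure are $T_0$-invariant. An invariant metric gives a $T_0$-invariant connection form $\theta_H\in\Omega^1(O,\fh)$.

\begin{rem}\label{hodgetheory}
The bundle of transverse unitary frames of $O$ is a closed manifold, and its foliation by $H\times U(n)$-orbits has the same leaf space as $\F$. Let $\theta_1,\dots,\theta_r$ be the components of $\theta_H$. The functional $\alpha\mapsto\int_O\alpha\wedge\theta_1\wedge\dots\wedge\theta_r$ vanishes on exact basic $2n$-forms, but not on the transverse volume form. So this foliation is taut, and the Hodge theory of \cite{EK90} applies to the basic forms of $\F$. Namely, the basic cohomology is finite dimensional, and it is one dimensional in top degree. Each class has a unique representative with $d\alpha=d{*}\alpha=0$. Holomorphic basic forms are closed, and the Hodge decomposition and the hard Lefschetz theorem hold.
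\end{rem}

Let $\rho:H^2(M,\F)\to H^2(O;\R)$ be the map that forgets that a form is basic.

\begin{lem}\label{bundles}
\begin{itemize}
\item[(i)] Every transverse $\R$-bundle with connection is isomorphic to $O\times\R$ with a connection $dt+\alpha$, where $\alpha$ is $T_0$-invariant and $a(\xi)=\alpha(\xi_O)$ is constant for $\xi\in\fh$. The element $\xi$ acts by $\xi_O-a(\xi)\partial_t$, and the curvature class is $[\langle a,d\theta_H\rangle]$.
\item[(ii)] We have $K(\F)=\{[\langle a,d\theta_H\rangle]\mid a\in\fh^*\}=\ker\rho$.
\item[(iii)] A class $c$ is integral if and only if $\rho(c)/2\pi$ is the real Chern class of a circle orbibundle over $O$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose a section over $O$ and write the connection as $dt+\alpha$. As $d\alpha$ is basic, $\mathcal{L}(\xi_O)\alpha=d(\alpha(\xi_O))$ for $\xi\in\fh$. Hence $g^*\alpha-\alpha$ is exact for $g\in H$, and by density for $g\in T_0$. So $\alpha$ differs from its average by an exact form, and we may change the section to make $\alpha$ invariant. The same identity then shows that $\alpha(\xi_O)$ is constant. The formula for the action expresses that $H$ acts horizontally. Finally, $\alpha-\langle a,\theta_H\rangle$ is basic.

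(ii) By (i), each of the three spaces is contained in the next. If a basic form equals $d\alpha$ on $O$, then the horizontal lifts of the fields $\xi_O$, $\xi\in\fh$, for $dt+\alpha$ commute and preserve the connection. They integrate to an action of the simply connected group $H$ on $O\times\R$. So $\ker\rho\subset K(\F)$.

(iii) The condition is clearly necessary. If it holds, choose a connection on the circle orbibundle whose curvature is a basic representative of $c$, and lift $H$ horizontally as in (ii).
\end{proof}

Suppose now that (\textbf{H1}) and (\textbf{H2}) hold. By (\textbf{H2}) and Lemma \ref{bundles}, we can add an $\fh$-valued basic $1$-form to $\theta_H$ so that $d\theta_H$ becomes of type $(1,1)$. By (\textbf{H1}) there is an $H$-equivariant circle orbibundle $P\to O$ with an $H$-basic connection $\theta_0$ whose curvature is a positive $(1,1)$-form. The group $N=H\times S^1$ acts isometrically on the compact orbifold $P$, and its closure in the isometry group is a torus $T$. Put
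\begin{equation}\label{model}
\fn=\fh\oplus\R\xi_0\subset\ft,\qquad \theta=\theta_H+\theta_0\,\xi_0,\qquad \D=\ker\theta,
\end{equation}
where $\xi_0$ generates $S^1$. Let $\lambda\in\fn^*$ vanish on $\fh$ and satisfy $\lambda(\xi_0)=1$.

We call $(P,T,N,\theta,\lambda)$ a \emph{polarized model} of $\F$. Thus $P/N=M/\F$, the $T$-invariant form $d\theta$ is $N$-basic of type $(1,1)$, and $\langle\lambda,d\theta\rangle$ is positive. The transverse complex structure gives a $T$-invariant complex structure $J$ on $\D$.

\section{The Kodaira embedding theorem for Killing foliations}\label{sec4}

\subsection{Complexification of a polarized model}

Fix a polarized model, and let $k=\dim\fn$. On $Y=P\times\fn$, with second coordinate $\eta$, extend $J$ by setting $J\xi_P=\partial_\xi$ for $\xi\in\fn$. Here $\partial_\xi$ is the constant vector field $\xi$ on the second factor. The $(1,0)$-forms are spanned by the local transverse holomorphic $1$-forms and the components of $\theta+i\,d\eta$. Since $d\theta$ has no $(0,2)$-part, $J$ is integrable. So $Y$ is a complex orbifold of dimension $n+k$. We identify $P$ with $P\times\{0\}$.

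The torus $T$ acts holomorphically on $Y$. For $\xi\in\ft$ the field $J\xi_Y$ is invariant under translations in $\eta$, and is therefore complete. So the action extends to the complex torus $T_\CC$. The subgroup $\exp(i\fn)$ acts by translations. Consequently $Y$ is a holomorphic transverse $N_\CC$-bundle, and
\begin{equation}\label{quotient}
M/\F= Y/N_\CC .
\end{equation}

Consider the open convex cone
\[
C=\{\nu\in\fn^*\mid \nu(\xi_0)>0\ \text{and}\ \langle\nu,d\theta\rangle\ \text{is positive}\}.
\]
It contains $\lambda$. Choose a basis of $\fn^*$ in $C$ whose open cone contains $\lambda$, and choose open convex cones $C_1,\dots,C_k\subset C$ around the basis vectors. We take them so small that
\begin{equation}\label{cones}
\lambda\in\operatorname{int}\operatorname{cone}(\nu_1,\dots,\nu_k)\quad\text{whenever } \nu_i\in C_i\text{ for all }i.
\end{equation}

For $x\in P$ define $\pi_x:\ft\to\fn$ by $\pi_x(\xi)=\theta_x(\xi_P)$. This is a projection onto $\fn$. If $\fs\subset\ft$ is a subspace on which $\pi_x$ is bijective and $\chi\in\fs^*$, we write $\chi_x=\chi\circ(\pi_x|_\fs)^{-1}\in\fn^*$.

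\begin{lem}\label{subtorus}
There is a $k$-dimensional subtorus $S\subset T$, with $\pi_x|_\fs$ bijective for all $x$, that has the following properties.
\begin{itemize}
\item[(i)] The map $P\times\fs\to Y$, $(x,\xi)\mapsto\exp(i\xi)x$, is a diffeomorphism. In particular $B=Y/S_\CC=P/S$ is a compact complex orbifold of dimension $n$.
\item[(ii)] There are characters $\chi_1,\dots,\chi_k$ of $S$ with $(\chi_i)_x\in C_i$ for all $x\in P$.
\item[(iii)] For a character $\chi$ of $S$, let $L_\chi$ be the line orbibundle on $B$ whose sections are the functions on $Y$ of $S_\CC$-weight $\chi$. If $\chi_x\in C$ for all $x$, then $L_\chi$ is positive.
\end{itemize}
\end{lem}

\begin{proof}
Fix a projection $p:\ft\to\fn$, a norm on $\fn$, and $0<\varepsilon<1$. The maps $\pi_x-p$ vanish on $\fn$ and are uniformly bounded. Rational subspaces are dense in the Grassmannian of $\ft$, so we can choose $S$ such that $p|_\fs$ is bijective and
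\begin{equation}\label{estimate}
|\pi_x\xi-p\xi|\le\varepsilon|p\xi|\qquad\text{for all }\xi\in\fs,\ x\in P.
\end{equation}

(i) The $\eta$-component of $J\xi_Y$ at $(x,\eta)$ is $\pi_x\xi$. So the map is a local diffeomorphism along $\xi=0$, and hence everywhere by equivariance. Integrating (\ref{estimate}) along the flow gives
\[
|\eta(\exp(i\xi)x)-p\xi|\le\varepsilon|p\xi| .
\]
Thus the map is proper, hence a covering, and each point of $P$ has only one preimage.

(ii) For small $\varepsilon$, the set of $\chi\in\fs^*$ with $\chi_x\in C_i$ for all $x$ is a non-empty open cone. It therefore contains a character.

(iii) The reduction $P\subset Y$ gives a Hermitian metric on $L_\chi$. Its Chern connection has horizontal distribution $TP\cap J(TP)=\D$, so it is induced by $\theta^S=(\pi_x|_\fs)^{-1}\circ\theta$. On $\D$, which is complex isomorphic to the pullback of $TB$, we have $\langle\chi,d\theta^S\rangle=\langle\chi_x,d\theta\rangle$. This form is positive.
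\end{proof}

Baily's theorem \cite{Ba57} states that a positive line orbibundle on a compact complex orbifold has a power that descends to a very ample line bundle on the underlying normal complex space. So $|B|$ is projective. After replacing the $\chi_i$ by multiples, we may assume that each $L_{\chi_i}$ descends to a very ample line bundle on $|B|$.

\subsection{Homogeneous coordinates}

An \emph{eigenfunction} of weight $w\in\ft^*$ is a non-zero holomorphic function $f$ on $Y$ with $\xi_Yf=iw(\xi)f$ for all $\xi\in\ft$. We call $w|_\fn$ its \emph{$\fn$-weight}. The space $H^0(B,L_\chi)$ is a finite dimensional $T$-module, so it has a basis of eigenfunctions. In particular, the eigenfunctions of a given weight span a finite dimensional space. The next lemma transfers information from $S$ back to $N$.

\begin{lem}\label{weights}
If $w$ is the weight of an eigenfunction, then $w|_\fn=(w|_\fs)_x$ for some $x\in P$.
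\end{lem}

\begin{proof}
Let $x$ be a maximum point of $|f|$ on $P$. The form $df/f$ is complex linear on $\D_x$ and has zero real part there, so it vanishes on $\D_x$. For $\xi\in\ft$ the vector $\xi_P-(\pi_x\xi)_P$ at $x$ lies in $\D_x$. Hence $w(\xi)=w(\pi_x\xi)$.
\end{proof}

\begin{lem}\label{coordinates}
There is a finite dimensional space $V$, spanned by eigenfunctions with $\fn$-weights in $C$, such that
\begin{itemize}
\item[(a)] $V$ contains $H^0(B,L_{\chi_i})$ for $1\le i\le k$;
\item[(b)] $V$ separates the points of $|Y|$;
\item[(c)] the algebra $R$ generated by $V$ is integrally closed.
\end{itemize}
Suppose that a group of automorphisms of $Y$ normalizes $T$, acts on $T$ through a finite group, and preserves $\fn$ and $C$. Then $V$ can be chosen invariant under this group.
\end{lem}

\begin{proof}
Start with the sum of the spaces in (a). By Lemma \ref{weights} their $\fn$-weights lie in $C$. Since $L_{\chi_1}$ is very ample, two points that are not separated by these functions lie on the same $S_\CC$-orbit.

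The stabilizers $S_y\subset S_\CC$ of the points $y\in|Y|$ are finite, and only finitely many groups occur. For each of them choose finitely many generators $\chi$ of the character group of $S/S_y$. The local group of $B$ at the image of $y$ acts on the fiber of $L_\chi$ through $\chi|_{S_y}$, hence trivially. Averaging a local frame gives a local holomorphic section that does not vanish at $y$. The holomorphic sections of $L_\chi$ form a coherent sheaf on the projective variety $|B|$. By Serre's theorem, the sheaf of sections of $L_{\chi+m\chi_1}$ is globally generated for large $m$, so some global section does not vanish at $y$. For large $m$ we also have $(\chi+m\chi_1)_x\in C$ for all $x$.

Add the spaces $H^0(B,L_{\chi+m\chi_1})$ to $V$. If $V$ does not separate $y$ and $sy$, with $s\in S_\CC$, then $\chi_1$ and the characters $\chi+m\chi_1$ chosen for $S_y$ are trivial on $s$. So $s\in S_y$. This proves (b). If a group is given, replace $V$ by the sum of its translates. This sum is finite dimensional, since it involves finitely many weights.

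The algebra $R$ generated by $V$ is a domain. Its integral closure $R'$ is finitely generated and graded by the weights of $T$. Elements of $R'$ are locally bounded meromorphic functions on $Y$, hence holomorphic. An element of $R'$ of weight $w$ satisfies a monic equation whose $j$-th coefficient lies in $R$ and has weight $jw$. If $w=0$, these coefficients are constants, because all weights of $V$ are positive on $\xi_0$. The element is then constant. If $w\neq0$ and the element is non-zero, then some $jw$ is a non-zero weight of $R$, so $w|_\fn\in C$. Finally, enlarge $V$ to a finite sum of weight spaces of $R'$ with non-zero weights that generates $R'$. If a group is given, it preserves $R'$, and we take the set of weights to be invariant.
\end{proof}

Choose a basis $f_1,\dots,f_d$ of $V$ consisting of eigenfunctions, with $\fn$-weights $w_1,\dots,w_d$. By (b), the weights embed $T$ in $T^d$. The $w_j$ are positive on $\xi_0$, so we are in the setting of Section \ref{sec2}. Let $W=\operatorname{Spec}R\subset\CC^d$. It is an irreducible normal affine variety, invariant under $T_\CC$.

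\begin{prop}\label{algebraic}
The map $f=(f_1,\dots,f_d)$ is a $T_\CC$-equivariant biholomorphism from $|Y|$ onto $W\cap U$. The same is true if $\lambda$ is replaced by any sufficiently close element of $\fn^*$ in the definition of $U$.
\end{prop}

\begin{proof}
Let $y\in Y$. For each $i$ some eigenfunction in $H^0(B,L_{\chi_i})$ is non-zero at $y$, and so is some $f_j$ of the same weight. By Lemma \ref{weights}, $w_j\in C_i$. Thus $f(y)\in U$ by (\ref{cones}). There are only finitely many $k$-tuples of weights, so this remains true after a small change of $\lambda$.

Identify $U$ with $Z\times\fn$ as in Lemma \ref{polar}. The second coordinate of $f(x,\eta)=\exp(i\eta)f(x,0)$ differs from $\eta$ by a bounded amount. So $f:|Y|\to U$ is proper. It is injective by (b). By Remmert's theorem, its image is a closed analytic subset of $W\cap U$ of dimension $n+k$.

Grade $R$ by the characters of $S$. A ratio of two elements of the same degree is a meromorphic function on $|B|$. These ratios therefore generate a field of transcendence degree at most $n$, and the fraction field of $R$ is generated over it by at most $k$ elements. Hence $\dim W\le n+k$. As $W\cap U$ is irreducible, $f$ is onto. A finite bijective holomorphic map between normal complex spaces is biholomorphic.
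\end{proof}

\subsection{The embedding theorem}

\begin{thm}\label{kodaira}
Let $\F$ be a transversely K\"ahler Killing foliation of a closed manifold $M$. Then $M/\F$ embeds in a toric quasifold if and only if $\F$ is a Hodge foliation.

In this case there are a toric quasifold $U/N_\CC$ with $U\subset\CC^d$, an invariant normal affine variety $W\subset\CC^d$, and an invariant complex orbifold structure $Y$ on $W\cap U$, such that $M/\F\cong Y/N_\CC$ and the inclusion of $W\cap U$ in $U$ is an embedding.
\end{thm}

\begin{proof}
Suppose that $\F$ is Hodge. Choose a polarized model, and apply Proposition \ref{algebraic} with a nearby generic element of $C$ in place of $\lambda$. By (\ref{quotient}), the pair $(Y,f)$ is a holomorphic map that sends distinct leaves to distinct orbits. The set $f^{-1}(Z)$ is the graph of an $N$-invariant map $P\to\fn$, so it is isomorphic to $P$ as a transverse $N$-bundle. The pulled back K\"ahler class is therefore $[\langle\lambda,d\theta\rangle]$, and this form is positive because $\lambda\in C$.

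Conversely, let $f$ be an embedding in some toric quasifold $U/N_\CC$. The transverse $N$-bundle $f^{-1}(Z)$ has a curvature form $\Omega$ of type $(1,1)$. Write $N=N_c\times N_v$, with $N_c$ a compact torus and $N_v$ a vector group. The class $[\langle\nu,\Omega\rangle]$ is K\"ahler for all $\nu$ near $\lambda$. Choose such a $\nu$ that is rational on the Lie algebra of $N_c$. A positive multiple of $\nu$ is then a character of $N$, and the associated circle bundle gives (\textbf{H1}).

To prove (\textbf{H2}), take a model $(O,T_0,H)$ as in Theorem \ref{HS}. The $N$-bundle is the fiber product of an $N_c$-bundle $Q\to O$ and an $N_v$-bundle. Trivialize the latter by Lemma \ref{bundles}(i). This gives a linear map $a:\fh\to\operatorname{Lie}(N_v)$ such that the $N_v$-component of $[\Omega]$ is $[a\circ d\theta_H]$. It also turns $f$ into a smooth map $F:Q\to Z$ with
\[
F(\exp(\xi)q)=\exp(a\xi)F(q)\qquad\text{for }\xi\in\fh .
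\]

We claim that $a$ is injective. Suppose that $a\xi=0$ with $\xi\neq0$, and let $T_1\subset T_0$ be the closure of $\exp(\R\xi)$. Let $q\in Q$ lie over a point $x\in O$ whose $T_0$-orbit is free. Then $F$ is constant on the closure of $\exp(\R\xi)q$. Since $Q$ is compact, this closure projects onto $T_1x$. So all leaves that meet $T_1x$ have the same image. It follows that $T_1x\subset Hx$, and hence $T_1\subset H$. This is impossible, because $H$ is torsion free.

Thus every component of $[d\theta_H]$ is a linear combination of components of $[\Omega]$. By Lemma \ref{bundles}(ii), this proves (\textbf{H2}).
\end{proof}

\begin{rem}
The proof shows that $\dim N\ge\dim K(\F)$ for every embedding. For a product of $r$ irrational linear flows on $S^3$ we have $\dim K(\F)=r$. So irrational weighted projective spaces, for which $\dim N=1$, would not suffice as targets.
\end{rem}

\section{Hamiltonian actions and positive Ricci curvature}\label{sec5}

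In this section $\F$ is an arbitrary transversely K\"ahler foliation of a closed manifold $M$, with K\"ahler form $\omega$. Let $\widetilde\F$ be its lift to the universal cover $\widetilde M$, and let $\Gamma=\pi_1(M)$. We consider the following assumptions.

\begin{flushleft}
(\textbf{A1}) The space of leaf closures of $\widetilde\F$ is compact.
\end{flushleft}
\begin{flushleft}
(\textbf{A2}) Every holomorphic basic $2$-form of $\widetilde\F$ is zero.
\end{flushleft}

\begin{prop}\label{lift}
Under the assumptions {\rm(\textbf{A1})} and {\rm(\textbf{A2})}, $\widetilde\F$ is a Hodge foliation. Moreover, it has a polarized model with the following property. There is an orthogonal representation $\gamma\mapsto A_\gamma$ of $\Gamma$ on $\fn$, fixing $\xi_0$ and $\lambda$, such that every $\gamma$ lifts to a diffeomorphism $\hat\gamma$ of $P$ that is $N$-equivariant with respect to $A_\gamma$ and satisfies $\hat\gamma^*\theta=A_\gamma\theta$. The lift is unique up to $N$.
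\end{prop}

\begin{proof}
By (\textbf{A1}), Theorem \ref{HS} gives a model $(O,T_0,H)$ of $\widetilde\F$. Put $E=H^2(\widetilde M,\widetilde\F)$ and $K=K(\widetilde\F)$. Every flat transverse bundle has an invariant parallel section, because its pullback to $\widetilde M$ has a parallel section. We proceed in three steps.

\paragraph{\textbf{Step 1}}
We show that $\fh^*\cong K$ and $E/K\cong H^2(O;\R)$. As in the proof of Lemma \ref{bundles}(ii), a closed $1$-form on $O$ defines a flat transverse $\R$-bundle. A parallel section provides a primitive, so $H^1(O;\R)=0$.

If $\langle a,d\theta_H\rangle=d\alpha$ with $\alpha$ basic, then $\langle a,\theta_H\rangle-\alpha$ is closed, hence exact, and so it vanishes somewhere. This forces $a=0$. Together with Lemma \ref{bundles}(ii), this gives $\fh^*\cong K$.

Let $\beta$ be a closed $T_0$-invariant $2$-form on $O$. There is an invariant map $\varphi:O\to\fh^*$ with $\iota(\xi_O)\beta=d\langle\varphi,\xi\rangle$ for $\xi\in\fh$. The form $\beta+d\langle\varphi,\theta_H\rangle$ is then basic. So $\rho$ is onto, and $E/K\cong H^2(O;\R)$. By Lemma \ref{bundles}(iii), the integral classes form the preimage of a full lattice in $E/K$.

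\paragraph{\textbf{Step 2}}
We choose invariant curvature forms. Identify $E$ with the space of harmonic basic $2$-forms by Remark \ref{hodgetheory}. By (\textbf{A2}), they are all of type $(1,1)$, which gives (\textbf{H2}). The group $\Gamma$ preserves harmonic forms and the inner product defined by $[\alpha\wedge*\beta]=(\alpha,\beta)[\omega^n]$. It also preserves $K$ and the set of integral classes, since these are defined intrinsically. So it acts on $E/K$ through a finite group, and $(E/K)^\Gamma=E^\Gamma/K^\Gamma$ is a rational subspace.

We can therefore perturb $\omega$ inside $E^\Gamma$, and rescale, to obtain a $\Gamma$-invariant positive form $\omega'$ with integral class. This gives (\textbf{H1}). Choose the polarized model so that $d\theta_H$ is harmonic and $d\theta_0=\omega'$. Through the isomorphism $\fh^*\cong K$, we obtain an orthogonal representation $A$ on $\fh$ with $\gamma^*d\theta_H=A_\gamma d\theta_H$. Extend it to $\fn$ by $A_\gamma\xi_0=\xi_0$.

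\paragraph{\textbf{Step 3}}
Regard $A_\gamma$ as an automorphism of $N=H\times S^1$. The pullback of the transverse $N$-bundle $P$ by $\gamma$ and its pushforward by $A_\gamma$ have the same curvature. Their difference is flat, so they are isomorphic as bundles with connection, uniquely up to $N$. Such an isomorphism is the required lift.
\end{proof}

Taking $\Gamma$ trivial and applying Theorem \ref{kodaira}, we obtain the analogue of Kodaira's projectivity criterion.

\begin{cor}
Let $\F$ be a transversely K\"ahler foliation of a closed simply connected manifold $M$ with $h^{2,0}(M,\F)=0$. Then $M/\F$ embeds in a toric quasifold with algebraic image.
\end{cor}

For a Lie group $G$ acting locally freely on an orbifold $Y$, we denote by $Y/G$ the pseudogroup generated on a transversal by the action of $G$ and the holonomy of the orbits of its identity component.

\begin{thm}\label{general}
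Suppose that {\rm(\textbf{A1})} and {\rm(\textbf{A2})} hold. Then there are a normal affine variety $W\subset\CC^d$, a complex orbifold $Y$ whose underlying space is a Zariski open subset of $W$, and a Lie subgroup $G\subset\mathrm{GL}_d(\CC)$ with diagonal identity component, acting locally freely on $Y$, such that
\[
M/\F\cong Y/G .
\]
Moreover, $\F$ is taut.
\end{thm}

\begin{proof}
Take the polarized model of Proposition \ref{lift}, and let $N'$ be the group of all lifts $\hat\gamma$. It preserves the metric on $P$ that is the sum of the transverse metric and $|\theta|^2$. It normalizes $N$, and hence $T$. As the isometry group of $P$ is compact, $N'$ acts on $T$ through a finite group. It preserves $C$, because $A_\gamma$ fixes $\xi_0$ and $\gamma$ preserves positive forms.

Let $N'$ act on $Y=P\times\fn$ by $(x,\eta)\mapsto(\hat\gamma x,A_\gamma\eta)$. This action is holomorphic. Choose an $N'$-invariant space $V$ in Lemma \ref{coordinates}. The group $G$ generated by $N'$ and $\exp(i\fn)$ then acts linearly on $\CC^d$, and the isomorphism $|Y|\cong W\cap U$ of Proposition \ref{algebraic} is $G$-equivariant. The subgroup $N_\CC$ is normal in $G$, and $G/N_\CC$ is a quotient of $\Gamma$. So $G$ is a Lie subgroup of $\mathrm{GL}_d(\CC)$ with identity component $N_\CC$.

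The holonomy pseudogroup of $\F$ is equivalent to the one generated by $\Gamma$ and the holonomy of $\widetilde\F$. By (\ref{quotient}), this is $Y/G$. Finally, $\omega^n$ is not exact in the basic complex of $\widetilde\F$ by Remark \ref{hodgetheory}. So it is not exact in that of $\F$, and $\F$ is taut.
\end{proof}

\begin{thm}\label{hamiltonian}
Let $\F$ be a transversely K\"ahler foliation of a closed manifold $M$. The conclusions of Theorem \ref{general} hold in each of the following cases.
\begin{itemize}
\item[(i)] There are a transverse Killing field $v$ and a basic function $\varphi$ with $\iota(v)\omega=d\varphi$, such that some component of the minimum set of $\varphi$ is a single leaf.
\item[(ii)] A compact torus has a holomorphic Hamiltonian action on $(M,\F)$ with finitely many fixed leaves.
\item[(iii)] The transverse Ricci curvature is positive.
\end{itemize}
\end{thm}

\begin{proof}
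We verify (\textbf{A1}) and (\textbf{A2}). Lift a bundle-like metric to $\widetilde M$. It is complete, and the leaves of $\widetilde\F$ are equidistant. So if all points lie within a bounded distance of one leaf, then all leaves meet a fixed compact ball, and (\textbf{A1}) holds.

(i) Let $L$ be the given leaf. On a transversal, $\varphi$ is the Hamiltonian of a holomorphic Killing field. So $\varphi$ is a Morse--Bott function with even indices. Lift its negative gradient flow to $\widetilde M$. Every trajectory converges, as it does on $M$. The basins of the critical components of index zero are open and disjoint. The complement of their union is a countable union of immersed submanifolds of codimension at least two. Hence their union is connected, and there is just one such component. In particular, the preimage $\widetilde L$ of $L$ is connected, so it is a single leaf. Every point of $\widetilde M$ lies within distance $\operatorname{diam}M$ of $\widetilde L$. This proves (\textbf{A1}).

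Let $\sigma$ be a holomorphic basic $2$-form of $\widetilde\F$. Then $\iota(v)\sigma$ is holomorphic as well. Both forms are closed by Remark \ref{hodgetheory}, so $\mathcal{L}(v)\sigma=0$. On a transversal through a point of $\widetilde L$, the linear part of $v$ is $z_j\mapsto ia_jz_j$ in suitable coordinates, where the $a_j$ are non-zero and have the same sign. No non-zero polynomial holomorphic $2$-form is invariant under this linear field. Applying this to the lowest order Taylor term of $\sigma$, we see that $\sigma$ vanishes near the point, and hence everywhere. This proves (\textbf{A2}).

(ii) The action preserves the transverse metric. By linearization on transversals and compactness, only finitely many transverse isotropy algebras occur. So a generic element of the Lie algebra gives a transverse Killing field that vanishes only on the fixed leaves, and (i) applies.

(iii) By Hebda's transverse Myers theorem \cite{He86}, a positive lower bound on the transverse Ricci curvature of a complete Riemannian foliation bounds the distance between any two leaves. This gives (\textbf{A1}). If $\sigma$ is a holomorphic basic $2$-form of $\widetilde\F$, the basic function $|\sigma|^2$ therefore attains its maximum. The Bochner formula on a transversal through a maximum point shows that this maximum is zero.
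\end{proof}

\section{Applications and an example}\label{sec6}

\subsection{Subvarieties and basic Betti numbers}

Let $\F$ be a Killing Hodge foliation of a closed manifold, with the embedding constructed in Section \ref{sec4}. The first consequence is a version of Chow's theorem.

\begin{cor}\label{chow}
Every closed saturated subset of $M$ that is complex analytic on transversals is cut out by polynomials in the homogeneous coordinates $f_1,\dots,f_d$.
\end{cor}

\begin{proof}
The subset corresponds to a closed $N_\CC$-invariant analytic subset of $Y$. This set is $T$-invariant by density, and therefore $T_\CC$-invariant. So it is the preimage of an analytic subset of $|B|$. By Chow's theorem, it is defined by homogeneous polynomials in the sections of $L_{\chi_1}$, and these sections belong to $V$.
\end{proof}

The same argument applies to the branch divisor of the orbifold $Y$. A complex orbifold is determined by its underlying normal space and its branch divisor with multiplicities. So the orbifold structures in Theorems \ref{kodaira} and \ref{general} are also given by algebraic data.

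\begin{cor}
The basic Betti numbers of $\F$ equal the Betti numbers of the projective orbifold $B$.
\end{cor}

\begin{proof}
Let $\fm$ be $\fn$ or $\fs$, and put $\alpha=\langle\lambda,\theta\rangle$ or $\alpha=\langle\chi_1,\theta^S\rangle$ respectively. On the closed manifold of unitary frames of $\D$, the orbits of $\exp(\fm)\times U(n)$ form a transversely K\"ahler foliation with K\"ahler form $d\alpha$. It is taut by the argument of Remark \ref{hodgetheory}, so it has the hard Lefschetz property. Its basic cohomology is $H^*(M,\F)$ or $H^*(B;\R)$ respectively. Let $p_\fm(t)$ be the Poincar\'e polynomial of this cohomology.

The action of $T$ is Hamiltonian, since $\alpha$ is invariant. By \cite[Theorem 1.1]{LY17}, the hard Lefschetz property implies that the equivariant basic cohomology is the tensor product of $S\ft^*$ with the basic cohomology. On the other hand, $\fm$ acts trivially on the basic complex and locally freely on $P$. By the commuting action principle \cite[Section 4.6]{GS99}, the equivariant basic cohomology is also $S\fm^*\otimes H_T^*(P)$. Hence
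\[
p_\fm(t)=(1-t^2)^{\dim T-k}\sum_j t^j\dim H^j_T(P).
\]
The right hand side is the same for both choices of $\fm$.
\end{proof}

\subsection{A flow with an integral K\"ahler class and no embedding}

\begin{prop}\label{example}
There is a transversely K\"ahler flow on a closed simply connected $7$-manifold that satisfies {\rm(\textbf{H1})} but not {\rm(\textbf{H2})}. Its leaf space does not embed in any toric quasifold.
\end{prop}

\begin{proof}
In the K3 lattice, choose a vector $\ell$ of positive square in a hyperbolic summand, and two basis vectors $e,e'$ of an $E_8(-1)$ summand. The real orthogonal complement of $\ell$ and $e+\sqrt2e'$ has signature $(2,18)$, and it is not orthogonal to $e'$. So it contains a positive $2$-plane that is not orthogonal to $e'$. By the surjectivity of the period map, there is a K3 surface $X$ on which $\ell$ and $e+\sqrt2e'$ are of type $(1,1)$, while $e'\cdot[\sigma]\neq0$ for a holomorphic $2$-form $\sigma$. It is projective, since $\ell^2>0$. Let $\omega_X$ be a K\"ahler form with $[\omega_X]/2\pi$ rational.

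Let $Q\to X$ be the principal $T^2$-bundle with connection forms $\vartheta,\vartheta'$ whose curvatures are the harmonic representatives of $2\pi e$ and $2\pi e'$. Let $\partial,\partial'$ be the fundamental fields, and put
\[
\alpha=\vartheta+\sqrt2\,\vartheta',\qquad \xi=\partial'-\sqrt2\,\partial .
\]
Then $\alpha(\xi)=0$, and $d\alpha$ is of type $(1,1)$. Let $u$ generate the standard rotation of $\CC P^1$. Normalize the round area form $\omega_0$ so that $\iota(u)\omega_0=-dh$, where $h$ has image $[0,1]$. Let $M$ be the quotient of $Q\times\CC P^1$ by the circle generated by $\partial-u$. It is a $\CC P^1$-bundle over the circle bundle with primitive Euler class $e'$, so it is simply connected. Let $\F$ be the flow of $\xi$ on $M$.

Identify the normal bundle of $\F$ with the sum of the horizontal lift of $TX$ and $T\CC P^1$, and give it the direct sum complex structure. Modulo $\xi$ and $\partial-u$, the vertical part of the bracket of two horizontal lifts is $-d\alpha(\cdot,\cdot)\,u$. As $d\alpha$ is of type $(1,1)$, the structure is integrable. The closed form
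\[
\omega=m\,\omega_X+\omega_0+d(h\alpha)
\]
is basic, and on the normal bundle it equals $m\omega_X+h\,d\alpha+\omega_0$. So it is transversely K\"ahler for a large integer $m$.

The manifold $M$, with the action of $T^2$ and the subgroup $\exp(\R\xi)$, is its own model in the sense of Theorem \ref{HS}, and we may take $\theta_H=\vartheta'$. The form $h\vartheta'$ is globally defined on $M$. Hence $\rho[\omega]=[m\omega_X+\omega_0+d(h\vartheta)]$, which is $2\pi$ times a rational class. By Lemma \ref{bundles}(iii), a multiple of $[\omega]$ is integral. So (\textbf{H1}) holds.

The class $[d\vartheta']$ is divisible by Lemma \ref{bundles}(ii). The functional
\[
[\beta]\longmapsto\int_M\beta\wedge\sigma\wedge\omega\wedge\vartheta'
\]
is well defined on $H^2(M,\F)$. It vanishes on classes of type $(1,1)$, because there are no basic $(4,2)$-forms in complex codimension three. Its value on $[d\vartheta']$ is a non-zero multiple of $e'\cdot[\sigma]$. So (\textbf{H2}) fails, and the last assertion follows from Theorem \ref{kodaira}.
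\end{proof}

\end{document}
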